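\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\vs}{\vskip0.3cm}
\begin{document}
\title{The Ball Maximizes the First Eigenvalue of the Fourth Order Steklov Problem of Kuttler and Sigillito}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{Key words and phrases: fourth order Steklov problem, isoperimetric inequality, calibration, convex boundary, Euclidean ball.}}

\begin{abstract}
We prove that, among all bounded smooth domains of given volume in $\R^n$, $n\ge2$, the ball is the only maximizer of the first nonzero eigenvalue of the fourth order Steklov problem with Neumann boundary condition. We also give a quantitative form of this inequality. We then disprove, in every dimension, a conjecture of Wang and Xia on a lower bound for the same eigenvalue, and we obtain a sharp lower bound on manifolds with non-negative sectional curvature and strictly convex boundary.
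\end{abstract}

\section{Introduction and Statement of the Results}

Let $M$ be a compact connected Riemannian manifold of dimension $n\ge2$ with smooth boundary, $\Delta$ its Laplacian and $\nu$ its outward unit normal. This paper concerns the problem
\begin{equation}\label{problem}
\left\{\begin{array}{ll}
\Delta^2u=0&\text{in }M,\\
\pa_\nu u=\pa_\nu(\Delta u)+\xi u=0&\text{on }\pa M,
\end{array}\right.
\end{equation}
which Kuttler and Sigillito \cite{KS} introduced in 1968. Its eigenvalues are $0=\xi_0<\xi_1\le\xi_2\le\cdots$, and
\begin{equation}\label{rayleigh}
\xi_1=\min\left\{\frac{\int_M(\Delta u)^2}{\int_{\pa M}u^2}:\ u\in H^2(M),\ \pa_\nu u=0,\ \int_{\pa M}u=0,\ u|_{\pa M}\ne0\right\}.
\end{equation}
Equivalently, $1/\xi_1$ is the best constant in the basic a priori estimate for the Neumann problem,
\begin{equation}\label{apriori}
\int_Mh^2\le\frac1{\xi_1}\int_{\pa M}(\pa_\nu h)^2\qquad\text{whenever }\Delta h=0,\quad\int_Mh=0.
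\end{equation}

Xia and Wang \cite{XW} computed the spectrum of a Euclidean ball. For a ball of radius $R$ one has $\xi_1=(n+2)/R^3$. For a bounded domain $\Om\subset\R^n$, let $\Om^*$ be a ball of the same volume. Their isoperimetric bound \cite[Theorem 1.6]{XW} can be written as
\begin{equation}\label{XWbound}
\xi_1(\Om)\le\frac{|\pa\Om|}{|\pa\Om^*|}\,\xi_1(\Om^*).
\end{equation}
Fang and Xia \cite{FX} extended (\ref{XWbound}) to the harmonic mean of $\xi_1,\dots,\xi_n$. Upper bounds on star-shaped domains are given in \cite{KS,HS}.

The ratio of areas in (\ref{XWbound}) exceeds $1$ unless $\Om$ is a ball, and it can be arbitrarily large. So these results leave open whether the ball maximizes $\xi_1$ at fixed volume. The ball is known to be the maximizer for the first nonzero Neumann eigenvalue \cite{We}, for the first nonzero Steklov eigenvalue \cite{Br}, and for the Steklov problem of a free plate \cite{BP}. On the other hand, for the Dirichlet counterpart of (\ref{problem}) the expected Faber--Krahn inequality is false (see \cite{BFG}). Our main result answers the question for (\ref{problem}), with no assumption of convexity or on the topology. We write $\omega_n$ for the volume of the unit ball.
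\vs
{\bf Theorem 1.1.} {\it Let $\Om$ be a bounded domain with smooth boundary in $\R^n$, $n\ge2$. Then
\begin{equation}\label{main}
\xi_1(\Om)\le\xi_1(\Om^*)=(n+2)\left(\frac{\omega_n}{|\Om|}\right)^{3/n},
\end{equation}
and equality holds if and only if $\Om$ is a ball.}
\vs
Thus the ball has the smallest constant in (\ref{apriori}) among domains of its volume. By the classical isoperimetric inequality, (\ref{main}) implies (\ref{XWbound}).

The proof also shows that almost maximizing domains are close to balls. Let $\alpha(\Om)$ be the Fraenkel asymmetry, that is, the infimum of $|\Om\triangle B'|/|\Om|$ over all balls $B'$ with $|B'|=|\Om|$.
\vs
{\bf Theorem 1.2.} {\it There is a constant $c_n>0$, depending only on $n$, such that every $\Om$ as in Theorem 1.1 satisfies
\[
\xi_1(\Om)\le\xi_1(\Om^*)\left(1-c_n\,\alpha(\Om)^p\right),
\]
where $p=2$ if $n\ge3$ and $p=3$ if $n=2$.}
\vs
The proofs in \cite{We,Br,BP} insert explicit functions into a Rayleigh quotient. This is not possible in (\ref{rayleigh}), because of the constraint $\pa_\nu u=0$. Inserting the coordinate functions into (\ref{apriori}) gives (\ref{XWbound}) again, since $\sum_i\int_{\pa\Om}(\pa_\nu x_i)^2=|\pa\Om|$. We replace the coordinate functions by the solutions of a Robin problem. These functions are not explicit, but their normal derivatives are controlled independently of $|\pa\Om|$. The comparison with the ball then reduces to an inequality for arbitrary maps from $\Om$ to $\R^n$, which we prove by constructing a calibration. Calibrations for free discontinuity problems go back to Alberti, Bouchitt\'e and Dal Maso \cite{ABD}, and they have been used for a scalar Robin energy by Labourie and Milakis \cite{LM}.

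We next consider lower bounds. Suppose that $M$ has non-negative Ricci curvature and that the principal curvatures of $\pa M$ are at least $c>0$. Let $\eta_1$ be the first nonzero eigenvalue of the Laplacian of $\pa M$. Xia and Wang \cite{XW13} proved that $\xi_1>nc\eta_1/(n-1)$. They conjectured (see \cite[Conjecture 4]{Xi}) that
\begin{equation}\label{conj}
\xi_1\ge\frac{n+2}{n-1}\,c\,\eta_1,
\end{equation}
which is an equality for Euclidean balls of radius $1/c$. Xiong \cite{Xi} confirmed (\ref{conj}) for rotationally symmetric metrics on a ball when $n=2$ or $n\ge4$. We show that it fails in general, even for Euclidean domains.
\vs
{\bf Theorem 1.3.} {\it For every $n\ge2$ and $\epsilon>0$ there is a bounded smooth convex domain in $\R^n$, with all principal curvatures at least $1$, such that
\[
\xi_1<\frac{n+\frac12+\epsilon}{n-1}\,\eta_1.
\]
In particular, (\ref{conj}) is false in every dimension.}
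\vs
Since $\eta_1\ge(n-1)c^2$ by a theorem of Xia \cite{X97}, the conjecture would have implied $\xi_1\ge(n+2)c^3$. This consequence does hold when the sectional curvature is non-negative.
\vs
{\bf Theorem 1.4.} {\it Let $M$ be a compact connected $n$-dimensional Riemannian manifold with non-negative sectional curvature, and suppose that the principal curvatures of $\pa M$ are at least $c>0$. Then
\[
\xi_1\ge(n+2)c^3,
\]
and equality holds if and only if $M$ is isometric to a Euclidean ball of radius $1/c$.}
\vs
Theorem 1.4 is a fourth order analogue of the theorem of Chao Xia and Xiong \cite{XX} on Escobar's conjecture, and its proof uses their weight function. Escobar's conjecture fails if only the Ricci curvature is non-negative \cite{SWW,GH}. We do not know whether Theorem 1.4 holds under that weaker hypothesis. Nor do we know whether (\ref{main}) extends to the harmonic mean of $\xi_1,\dots,\xi_n$.

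\section{Proofs of Theorems 1.1 and 1.2}

We begin with the classical duality behind (\ref{apriori}), in the form that we need.
\vs
{\bf Lemma 2.1.} {\it Let $h\in H^1(M)$ and $g\in L^2(\pa M)$ satisfy $\int_Mh=0$ and $\int_M\na h\cdot\na v=\int_{\pa M}gv$ for all $v\in H^1(M)$. Then $\xi_1\int_Mh^2\le\int_{\pa M}g^2$. Equality holds for $h=-\Delta u_1$, where $u_1$ is an eigenfunction for $\xi_1$.}
\vs
{\it Proof.} Let $u\in H^2(M)$ solve $-\Delta u=h$, $\pa_\nu u=0$, $\int_{\pa M}u=0$. By (\ref{rayleigh}),
\[
\int_Mh^2=\int_M\na u\cdot\na h=\int_{\pa M}gu\le\Big(\int_{\pa M}g^2\Big)^{1/2}\Big(\frac1{\xi_1}\int_Mh^2\Big)^{1/2}.
\]
If $h=-\Delta u_1$, then $g=\xi_1u_1$ and $\int_Mh^2=\xi_1\int_{\pa M}u_1^2$. \hfill$\Box$
\vs
For $x\in\R^n$ put $r=|x|$ and $\hat x=x/r$, and let $B=\{r<1\}$. Define
\begin{equation}\label{thetab}
\theta(r)=\begin{cases}\frac12(3-r^2),&r\le1,\\ 1,&r\ge1,\end{cases}
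\qquad
b(r)=\begin{cases}r(3-r^2),&r\le1,\\ 1+r,&r\ge1.\end{cases}
\end{equation}
Then $1\le\theta\le\frac32$ and $b'\ge0$, and the vector field $Z(x)=b(r)\hat x$ is Lipschitz. For a map $h\in H^1(\Om;\R^n)$ we set
\begin{equation}\label{D}
\psi=Z-\theta h,\qquad
\DD(h)=(n+2)\int_\Om|h|^2-2\int_\Om\na h:\na\psi+\int_{\pa\Om}|\psi|^2,
\end{equation}
where $\na h:\na\psi=\sum_i\na h_i\cdot\na\psi_i$. If $\Om=B$ and $h=x$, then the components of $\psi=\theta x$ are first eigenfunctions of (\ref{problem}), and $\DD(h)=0$. Finally, let
\[
e(r)=\frac{3(r-1)^2}{2r}+\frac{n-2}2\,(r-1),\qquad r\ge1.
\]
Both theorems follow from the next inequality.
\vs
{\bf Proposition 2.2.} {\it Let $\Om\subset\R^n$ be a bounded smooth domain with $|\Om|=\omega_n$. Then every $h\in H^1(\Om;\R^n)$ satisfies
\[
\DD(h)\ge\int_{\Om\setminus B}e(r).
\]}

We shall bound the boundary term in (\ref{D}) from below by the flux of a vector field $f(r,|h|)\hat x$. The following lemma supplies $f$.
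\vs
{\bf Lemma 2.3.} {\it There are functions $f(r,\rho)$ on $(0,\infty)\times[0,\infty)$ and $F(r)$ on $(0,1)$ with the following properties.

i) $f$ is Lipschitz on bounded sets and is $C^1$ for $r\ne1$. Also $f=O(r)$ as $r\to0$, uniformly for bounded $\rho$.

ii) $0\le f\le(b-\theta\rho)^2$.

iii) The function
\begin{equation}\label{H}
\HH=(n+2)\rho^2+f_r+\frac{n-1}rf-\frac{(n-1)b^2}{2\theta r^2}-\frac1{2\theta}\Big(b'+\Big|\theta'\rho+\frac{f_\rho}2\Big|\Big)^2
\end{equation}
satisfies $\HH\ge F(r)$ for $r<1$ and $\HH\ge3+e(r)$ for $r>1$.

iv) $F$ is bounded, $F\le3$, and $\int_0^1F(r)r^{n-1}dr=0$.}
\vs
{\it Proof. Step 1: the region $r<1$.} Put
\[
q=\min\Big\{\frac1{r^2}-1,\frac12\Big\},\qquad\kappa=\frac32q(1-q),\qquad\sigma=\frac32q\Big(1-\frac q4\Big).
\]
The function $\kappa(r)$ is positive, non-increasing and $C^1$, with bounded derivative. It equals $\frac38$ for $r^2\le\frac23$ and tends to $0$ as $r\to1$. We claim that
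\begin{equation}\label{ks}
\kappa\Big(1+\frac\sigma4\Big)^2\le\sigma,\qquad r(1+\sigma)\le\theta^2.
\end{equation}
The first inequality follows from $\sigma/4\le\frac38q$ and $(1-q)(1+\frac38q)^2\le1-\frac q4$. If $r^2\ge\frac23$, then
\[
\frac{\theta^2}r=\frac{(1+\frac32q)^2}{(1+q)^{3/2}}\ge\frac{(1+\frac32q)^2}{1+\frac32q+\frac38q^2}\ge1+\frac32q-\frac38q^2=1+\sigma.
\]
If $r^2\le\frac23$, then $\sigma$ is constant and $\theta^2/r$ is decreasing in $r$. This proves (\ref{ks}).

Write $y=\rho-r\ge-r$ and define
\begin{equation}\label{fin}
f=r(r-y)^2+\zeta(r,y),\qquad
\zeta=\begin{cases}
\kappa r^3-2ry^2,&y\le0,\\[1mm]
(\kappa r^2-y^2)^2/(\kappa r),&0\le y\le r\sqrt\kappa,\\[1mm]
0,&y\ge r\sqrt\kappa.
\end{cases}
\end{equation}
Derivatives of $\zeta$ are taken in the variables $(r,y)$. The function $\zeta$ is $C^1$, and $|\zeta_y|\le4r|y|$.

We check ii). For $y\ge0$ it is clear that $f\ge0$, and for $-r\le y\le0$ this follows from $(r-y)^2\ge4y^2$. Since $b-\theta\rho=\theta(r-y)$, the upper bound will follow from (\ref{ks}) once we show that $\zeta\le\sigma r(r-y)^2$. For $y\le0$ this holds because $\kappa\le\sigma$. For $s=y/r\in[0,\sqrt\kappa]$ it is equivalent to $\kappa-s^2\le\sqrt{\kappa\sigma}\,(1-s)$. By (\ref{ks}),
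\[
s^2-\sqrt{\kappa\sigma}\,s+\sqrt{\kappa\sigma}-\kappa\ge\sqrt{\kappa\sigma}-\kappa\Big(1+\frac\sigma4\Big)\ge0,
\]
as required.

To compute $\HH$, note that $b=2r\theta$, $b'=2\theta-2r^2$ and $\theta'=-r$. Also
\[
f_r=(r-y)^2+4r(r-y)+\zeta_r-\zeta_y,\qquad
\theta'\rho+\frac{f_\rho}2=-\Big(2r^2-\frac{\zeta_y}2\Big),
\]
where $f_r$ is taken at fixed $\rho$. We have $\zeta_y\le4r^2$, so the last bracket in (\ref{H}) equals $2\theta-\zeta_y/2$. Substitution gives
\begin{equation}\label{Hin}
\HH=3(n+2)r^2-3n+2(n+1)y^2+\zeta_r+\frac{n-1}r\zeta-\frac{\zeta_y^2}{8\theta}.
\end{equation}
Now write $\zeta=\kappa r^3-2ry^2+P/r$. In the three ranges of (\ref{fin}) we have, respectively,
\[
P=0,\qquad P=\frac{y^4}\kappa,\qquad P=2r^2y^2-\kappa r^4.
\]
In each range $P\ge0$ and $P_r\ge0$, because $\kappa'\le0$ and because $y^2\ge\kappa r^2$ in the third range. Moreover $P\le2r^2y^2$ and $P_r\le|\kappa'|r^4+4ry^2$, so the first derivatives of $f$ are bounded for bounded $\rho$. Set
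\[
F(r)=3(n+2)r^2-3n+r^{1-n}(\kappa r^{n+2})'.
\]
Then (\ref{Hin}) becomes
\[
\HH=F+\Big(2y^2-\frac{\zeta_y^2}{8\theta}\Big)+\frac{P_r}r+\frac{n-2}{r^2}P.
\]
Since $\zeta_y^2/(8\theta)\le2r^2y^2/\theta\le2y^2$, we obtain $\HH\ge F$.

The integral in iv) vanishes because $\kappa r^{n+2}$ tends to $0$ at both ends of $(0,1)$. For the upper bound, write
\[
F=\Big\{12r^2-6+\frac{(\kappa r^4)'}r\Big\}+(n-2)\big\{3r^2-3+\kappa r^2\big\}.
\]
If $r^2\ge\frac23$, then $\kappa r^4=\frac32(1-r^2)(2r^2-1)$ and the first brace equals $3$. If $r^2\le\frac23$, it equals $\frac{27}2r^2-6\le3$. The second brace is non-positive, since $\kappa r^2\le\frac32qr^2\le\frac32(1-r^2)$. Thus $F\le3$.

\vskip0.2cm
{\it Step 2: the region $r\ge1$.} Put $t=1/r$ and $\tau=t(1-t)\in[0,\frac14]$, and let
\[
\gamma=\frac{1+\tau}{1-\tau},\qquad A=\frac{1+\tau}2\,b^2,\qquad\rho_0=\frac{1-\tau}2\,b.
\]
Then $1\le\gamma\le\frac53$, $\rho_0\ge\frac34$, and
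\begin{equation}\label{tangent}
(b-\rho)^2=A-\gamma\rho^2+(1+\gamma)(\rho-\rho_0)^2.
\end{equation}
We shall also use $1-\tau=t+(1-t)^2\ge t$. Define
\[
f=\begin{cases}A-\gamma\rho^2,&\rho\le\rho_0,\\ (b-\rho)^2,&\rho\ge\rho_0.\end{cases}
\]
By (\ref{tangent}), $f$ is $C^1$, satisfies ii), and obeys $f\ge A-\gamma\rho^2$. At $r=1$ it equals $2-\rho^2$ for $\rho\le1$ and $(2-\rho)^2$ for $\rho\ge1$. This is also the limit of (\ref{fin}) as $r\to1$, so i) holds.

Here $\theta=b'=1$ and $b/r=1+t$. Hence $\HH=\HH_2+(n-2)K$, where
\[
K=\rho^2+tf-\frac{(1+t)^2}2,\qquad
\HH_2=4\rho^2+f_r+tf-\frac{(1+t)^2}2-\frac12\Big(1+\frac{|f_\rho|}2\Big)^2.
\]
From $f\ge0$ and $\gamma\rho^2+f\ge A$ we get
\[
\rho^2+tf\ge\min\Big\{\frac A\gamma,\,tA\Big\}\ge\frac{tb^2}2=\frac{r(1+t)^2}2.
\]
Therefore $K\ge\frac12(r-1)$, and it remains to prove that
\begin{equation}\label{H2}
\HH_2\ge3+\frac{3(r-1)^2}{2r}.
\end{equation}

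Suppose first that $\rho\le\rho_0$. Then
\[
\HH_2=Q\rho^2-\gamma\rho+A'+tA-\frac12-\frac{(1+t)^2}2,\qquad Q=4-\gamma'-t\gamma-\frac{\gamma^2}2,
\]
where primes denote derivatives in $r$. Using $\gamma'=2t^2(2t-1)/(1-\tau)^2$, we find
\begin{align*}
(1-\tau)^2\Big(Q-\frac\gamma2\Big)&=4(1-\tau)^2-2t^2(2t-1)-t(1-\tau^2)-(1+\tau)\\
&=(1-t)^2(3-4t+4t^2+t^3)\ge0.
\end{align*}
Hence $Q\rho^2-\gamma\rho\ge-\gamma/2$. Next, $A=\frac12(r^2+3r+2-t-t^2)$, so that $A'+tA=\frac12(3r+6+2t+t^3)$. It follows that
\[
\HH_2-3\ge\frac12\big[3(r-1)-t^2(1-t)-(\gamma-1)\big].
\]
Since $\gamma-1=2t(1-t)/(1-\tau)\le2(1-t)$, the right side is at least $\frac32(r-2+t)$. This is (\ref{H2}).

Suppose now that $\rho\ge\rho_0$, and put $k=b-\rho$. Then
\[
\HH_2=4\rho^2+2k+tk^2-\frac{(1+t)^2}2-\frac{(1+|k|)^2}2.
\]
We have $-\rho\le k\le\gamma\rho_0\le\frac53\rho$. Thus, for $k\ne0$,
\[
\pa_\rho\HH_2=8\rho-2+{\rm sgn}\,k+(1-2t)k\ge8\rho-3-|k|\ge\frac{19}3\rho-3>0.
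\]
Since $\HH_2$ is continuous in $\rho$, (\ref{H2}) extends from $\rho=\rho_0$ to all $\rho\ge\rho_0$. \hfill$\Box$
\vs
{\it Proof of Proposition 2.2.} The functional $\DD$ is continuous on $H^1(\Om;\R^n)$, so we may assume that $h$ is smooth on $\overline\Om$. Put $\rho=|h|$. By Lemma 2.3 i), the vector field $f(r,\rho)\hat x$ is Lipschitz on $\overline\Om$. Since $|\psi|\ge|b-\theta\rho|$, Lemma 2.3 ii) and the divergence theorem give
\begin{equation}\label{flux}
\int_{\pa\Om}|\psi|^2\ge\int_{\pa\Om}f\,\hat x\cdot\nu=\int_\Om\Big(f_r+\frac{n-1}rf+f_\rho\,\pa_r\rho\Big).
\end{equation}
At a point $x\ne0$, complete $\hat x$ to an orthonormal basis by vectors $e_1,\dots,e_{n-1}$. Almost everywhere,
\[
-2\na h:\na\psi=2\theta|\pa_rh|^2-2b'\,\hat x\cdot\pa_rh+2\theta'\rho\,\pa_r\rho+\sum_{i=1}^{n-1}\Big(2\theta|\pa_{e_i}h|^2-\frac{2b}r\,e_i\cdot\pa_{e_i}h\Big).
\]
Each term of the last sum is at least $-b^2/(2\theta r^2)$. Since $|\pa_r\rho|\le|\pa_rh|$, we also have
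\[
2\theta|\pa_rh|^2-2b'\,\hat x\cdot\pa_rh+(2\theta'\rho+f_\rho)\pa_r\rho\ge-\frac1{2\theta}\Big(b'+\Big|\theta'\rho+\frac{f_\rho}2\Big|\Big)^2.
\]
Together with (\ref{flux}), these inequalities give $\DD(h)\ge\int_\Om\HH(r,|h|)$. By Lemma 2.3 iii) and iv),
\begin{align*}
\DD(h)&\ge\int_{\Om\cap B}F+\int_{\Om\setminus B}(3+e)
=-\int_{B\setminus\Om}F+3|\Om\setminus B|+\int_{\Om\setminus B}e\\
&\ge3\big(|\Om\setminus B|-|B\setminus\Om|\big)+\int_{\Om\setminus B}e.
\end{align*}
The first term vanishes because $|\Om|=|B|$. \hfill$\Box$
\vs
{\it Proof of Theorem 1.1.} By scaling we may assume that $|\Om|=\omega_n$. For $a\in\R^n$ put $\theta_a(x)=\theta(|x-a|)$ and $Z_a(x)=Z(x-a)$. The form
\[
{\mathcal B}_a(w,v)=\int_\Om\na w\cdot\na v+\int_{\pa\Om}\theta_awv
\]
is coercive on $H^1(\Om)$, uniformly in $a$. Hence there is a unique map $h^a\in H^1(\Om;\R^n)$ such that
\begin{equation}\label{robin}
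{\mathcal B}_a(h^a_i,v)=\int_{\pa\Om}(Z_a)_i\,v\qquad\text{for all }v\in H^1(\Om),\quad i=1,\dots,n,
\end{equation}
and it depends continuously on $a$. In other words, $h^a$ is harmonic and $\pa_\nu h^a=Z_a-\theta_ah^a$ on $\pa\Om$.

As in \cite{We}, we choose $a$ by Brouwer's theorem. Let $w_a$ solve ${\mathcal B}_a(w_a,v)=\int_\Om v$ for all $v\in H^1(\Om)$. Testing with the negative part of $w_a$ shows that $w_a\ge0$. Testing with $1$ shows that its trace is not zero. By symmetry of ${\mathcal B}_a$,
\[
\int_\Om h^a=\int_{\pa\Om}w_aZ_a.
\]
Now $Z_a(x)$ is a positive multiple of $x-a$. So $a\cdot\int_\Om h^a<0$ whenever $|a|>\max_{\overline\Om}|x|$, and therefore $\int_\Om h^a=0$ for some $a$. We move the origin to this point and write $h=h^a$ and $\psi=Z-\theta h$. Note that $h\not\equiv0$, since $Z$ does not vanish identically on $\pa\Om$.

By (\ref{robin}), $\int_\Om\na h_i\cdot\na v=\int_{\pa\Om}\psi_iv$ for all $v\in H^1(\Om)$. Applying Lemma 2.1 to each $h_i$, and then taking $v=\psi_i$, we obtain
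\begin{equation}\label{two}
\xi_1\int_\Om|h|^2\le\int_{\pa\Om}|\psi|^2=\int_\Om\na h:\na\psi.
\end{equation}
In particular $\DD(h)=(n+2)\int_\Om|h|^2-\int_{\pa\Om}|\psi|^2$. Proposition 2.2 now yields
\begin{equation}\label{deficit}
(n+2-\xi_1)\int_\Om|h|^2\ge\DD(h)\ge\int_{\Om\setminus B}e(r)\ge0.
\end{equation}
Thus $\xi_1\le n+2$. If equality holds, then $|\Om\setminus B|=0$. Since $\Om$ is smooth and $|\Om|=|B|$, this forces $\Om=B$. Conversely, $\xi_1(B)=n+2$ by \cite[Theorem 1.5]{XW}. \hfill$\Box$
\vs
{\it Proof of Theorem 1.2.} We keep the notation of the preceding proof. Since $\alpha(\Om)\le2$, we may assume that $\xi_1\ge1$. We have $\theta\ge1$, $|\theta'|\le1$ and $|\na Z|^2\le9n$. Hence
\[
\na h:\na\psi\le|\na h|\big(|\na Z|+|h|\big)-|\na h|^2\le\frac12|\na Z|^2+\frac12|h|^2,
\]
and (\ref{two}) gives $\int_\Om|h|^2\le9n\omega_n$.

Define $s\ge1$ by $\omega_n(s^n-1)=|\Om\setminus B|$. Then $s^n\le2$ and $\alpha(\Om)/2\le s^n-1\le2n(s-1)$. Since $e$ is increasing, (\ref{deficit}) implies
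\[
9n\omega_n(n+2-\xi_1)\ge\int_{\Om\setminus B}e(r)\ge n\omega_n\int_1^se(r)\,dr.
\]
The last integral is at least $\frac14(s-1)^3$ if $n=2$, and at least $\frac14(s-1)^2$ if $n\ge3$. The theorem follows. \hfill$\Box$

\section{Proofs of Theorems 1.3 and 1.4}

{\it Proof of Theorem 1.3.} The examples are thin spindles with rounded tips. Let $\varrho$ be a smooth, even, $\pi$-periodic function with $0<\varrho\le1$ which is non-increasing on $[0,\pi/2]$. Put
\[
X(\phi)=\int_0^\phi\varrho(s)\cos s\,ds,\qquad Y(\phi)=\int_\phi^{\pi/2}\varrho(s)\sin s\,ds.
\]
The curve $(X,Y)$ is smooth, closed, convex and symmetric about both axes. Its outward normal is $(\sin\phi,\cos\phi)$ and its radius of curvature is $\varrho$. Let $\Om\subset\R\times\R^{n-1}$ be the smooth convex domain obtained by rotating it about the first axis.

For $0\le\phi<\pi/2$, the principal radii of $\pa\Om$ are $\varrho(\phi)$ and, with multiplicity $n-2$, $Y(\phi)/\cos\phi$. The latter is the mean of $\varrho$ over $[\phi,\pi/2]$ with respect to $\sin s\,ds$. It is therefore at most $Y(0)$, and $Y(0)\le1$. So all principal curvatures are at least $1$.

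If $n\ge3$, the Gauss equation shows that the sectional curvature of $\pa\Om$ is at least $1/Y(0)$. The Lichnerowicz estimate then gives
\begin{equation}\label{eta}
Y(0)\,\eta_1\ge n-1.
\end{equation}
For all $n\ge2$, Lemma 2.1 applied to $h=x_1$ gives
\begin{equation}\label{spindle}
Y(0)\,\xi_1\le(n-1)Y(0)\,\frac{\int_0^{\pi/2}Y^{n-2}\varrho\sin^2\phi\,d\phi}{\int_0^{\pi/2}X^2Y^{n-1}\varrho\cos\phi\,d\phi}.
\end{equation}
Fix $0<\delta<\pi/2$, and let $\varrho$ converge pointwise on $[0,\pi/2]$ to the characteristic function of $[0,\delta]$. On $[0,\delta]$ we then have $X\to\sin\phi$ and $Y\to\cos\phi-\cos\delta$. Next let $\delta\to0$, substituting $\phi=\delta s$. In this iterated limit the right side of (\ref{spindle}) tends to
\[
(n-1)\,\frac{\int_0^1s^2(1-s^2)^{n-2}ds}{\int_0^1s^2(1-s^2)^{n-1}ds}=n+\frac12.
\]
If $n=2$, then $\eta_1=(2\pi/|\pa\Om|)^2$ with $|\pa\Om|=4\int_0^{\pi/2}\varrho$. In the same limit $Y(0)\eta_1\to\pi^2/8>1$, so (\ref{eta}) eventually holds in this case too. Dividing (\ref{spindle}) by (\ref{eta}) proves the theorem. \hfill$\Box$
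\vs
For Theorem 1.4 we may assume that $c=1$. Let $d$ be the distance to $\pa M$ and put $V=d-d^2/2$. Then $V>0$ in the interior, $V$ is smooth near $\pa M$, and $|\na V|^2=1-2V$ almost everywhere. We use two known results.
\vs
{\bf Lemma 3.1} (\cite{XX}). {\it Under the hypotheses of Theorem 1.4 with $c=1$, the function $V$ is the uniform limit, as $\epsilon\to0$, of smooth non-negative functions $V_\epsilon$ which agree with $V$ near $\pa M$ and satisfy $\na^2V_\epsilon\le-(1-\epsilon)\langle\,,\rangle$.}
\vs
Consequently $\Delta V\le-n$ in the sense of distributions, and $V+s^2/2$ is concave along every geodesic with arclength parameter $s$.
\vs
{\bf Lemma 3.2} (\cite{Kl}). {\it Let $N$ be a bounded, geodesically convex Riemannian manifold with non-negative Ricci curvature, and let $\varphi$ be an integrable function with $\int_N\varphi=0$. Then the volume measure of $N$ is an integral of measures $\mu_I$, almost all of which satisfy $\int\varphi\,d\mu_I=0$ and have one of two forms. Either $\mu_I$ is carried by a point, or it is carried by an open minimizing geodesic $I$ and equals $e^{-W(s)}ds$, where $W$ is smooth and convex.}
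\vs
Since $\pa M$ is strictly convex, Lemma 3.2 applies to the interior of $M$. It yields a weighted Poincar\'e inequality.
\vs
{\bf Lemma 3.3.} {\it If $\varphi\in C^1(M)$ and $\int_M\varphi=0$, then $\int_M\varphi^2\le\int_MV|\na\varphi|^2$.}
\vs
{\it Proof.} On a geodesic segment $[s_0,s_1]$ we have $V\ge v:=\frac12(s-s_0)(s_1-s)$, by concavity and because $V\ge0$. Exhausting each $I$ in Lemma 3.2 by compact segments, we see that it suffices to prove
\begin{equation}\label{needle}
\int_{s_0}^{s_1}\varphi^2e^{-W}\le\int_{s_0}^{s_1}v\,\varphi'^2e^{-W}\qquad\text{when }\int_{s_0}^{s_1}\varphi\,e^{-W}=0,
\end{equation}
for $W$ smooth and convex on $[s_0,s_1]$.

We use a substitution in the manner of Payne and Weinberger \cite{PW}. Let $G(s)=e^{W(s)/2}\int_{s_0}^s\varphi\,e^{-W}$, which vanishes at both ends. Then
\[
\int\varphi^2e^{-W}=\int\Big(G'-\frac{W'}2G\Big)^2=\int\Big(G'^2+\Big(\frac{W''}2+\frac{W'^2}4\Big)G^2\Big)\ge\int\frac{G^2}v.
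\]
The last step uses the identity $G'^2-G^2/v=(G'-v'G/v)^2+(v'G^2/v)'$. On the other hand,
\[
\int\varphi^2e^{-W}=-\int\varphi'e^{-W/2}G\le\Big(\int v\,\varphi'^2e^{-W}\Big)^{1/2}\Big(\int\frac{G^2}v\Big)^{1/2}.
\]
These two inequalities give (\ref{needle}). \hfill$\Box$
\vs
{\it Proof of Theorem 1.4.} Let $h=-\Delta u_1$ be as in Lemma 2.1. It is harmonic and non-constant, it has mean zero, and $\int_{\pa M}(\pa_\nu h)^2=\xi_1\int_Mh^2$. By Bochner's formula, $\Delta|\na h|^2\ge2|\na^2h|^2\ge0$.

As in \cite{XX}, we integrate by parts, using $V_\epsilon=0$ and $\na V_\epsilon=-\nu$ on $\pa M$:
\[
0\le\frac12\int_MV_\epsilon\,\Delta|\na h|^2=\int_{\pa M}(\pa_\nu h)^2+\int_M\na^2V_\epsilon(\na h,\na h).
\]
Letting $\epsilon\to0$, we get
\begin{equation}\label{first}
\int_M|\na h|^2\le\xi_1\int_Mh^2.
\end{equation}
Next we test $\Delta V\le-n$ with the non-negative Lipschitz function $V|\na h|^2$, which vanishes on $\pa M$. This gives
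\begin{align}
0\le\frac12\int_MV^2\Delta|\na h|^2&=-\int_M\na V\cdot\na\big(V|\na h|^2\big)+\int_M|\na V|^2|\na h|^2\nonumber\\
&\le\int_M\big(1-(n+2)V\big)|\na h|^2.\label{second}
\end{align}
By Lemma 3.3, (\ref{second}) and (\ref{first}),
\[
(n+2)\int_Mh^2\le(n+2)\int_MV|\na h|^2\le\int_M|\na h|^2\le\xi_1\int_Mh^2.
\]
Hence $\xi_1\ge n+2$.

If $\xi_1=n+2$, then both inequalities in (\ref{second}) are equalities. The first gives $\na^2h=0$, so $|\na h|$ is a positive constant. The second then shows that the non-negative measure $-\Delta V-n$ vanishes in the interior of $M$. Thus $V$ is smooth, and its concavity forces $\na^2V=-\langle\,,\rangle$. A compact manifold carrying such a function which vanishes on the boundary is isometric to a Euclidean ball \cite{Re}. The radius is $1$ because $|\na V|=1$ on $\pa M$. Conversely, the unit ball has $\xi_1=n+2$. \hfill$\Box$

\end{document}
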